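\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\NM{\mathrm{NM}}
\def\HHH{\mathcal H}
\def\UUU{\mathcal U}
\def\RRR{\mathcal R}
\def\g{\gamma}
\def\ov{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\title[Internal rays and colliding roots]{Internal rays and colliding roots of degenerating Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an internal ray of a possibly degenerate Newton map is stable under perturbation unless it lands at a preparabolic point, and that this exception is necessary. The angle is arbitrary and the landing point may be precritical. We also find the limits of invariant rays when roots collide. We then determine, for every hyperbolic component of Newton maps of any degree, which boundary strata of the Deligne--Mumford compactification meet its closure. They can be read off from the channel diagram.

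\smallskip
\noindent{\bf AMS(2020) Subject Classification}: 37F10, 37F20, 37F46.
\end{abstract}
\maketitle

\section{Introduction}
A sequence of rational maps of degree $d\ge2$ always has a subsequence whose coefficients converge in $\mathbb P^{2d+1}$, but the degree may drop in the limit. For Newton maps, Gao and Nie \cite{GN} showed that certain graphs of internal rays survive such a degeneration, and used them to find the bounded hyperbolic components in degree four. In this paper we decide which rays survive, follow rays through collisions of roots, and find all patterns of collision that occur within a hyperbolic component.

Let $\NM_d$ be the space of Newton maps $f_P(z)=z-P(z)/P'(z)$ of polynomials of degree $d$ with simple roots, and let $\ov{\NM}_d$ be its closure in $\mathbb P^{2d+1}$. As in \cite{De}, write $f\in\ov{\NM}_d$ as $f=H_f\hat f$. The reduction $\hat f$ is the Newton map of a polynomial $Q$, whose zeros we call the \emph{roots} of $\hat f$. The \emph{holes} of $f$ are the multiple roots, together with $\infty$ if $\deg Q<d$. We always assume $\deg\hat f\ge2$, and we allow $f\in\NM_d$. A \emph{prepole} is a point whose orbit contains $\infty$, and a point is \emph{preparabolic} if its orbit contains a parabolic periodic point. Uniform convergence refers to the spherical metric.

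Let $r$ be a simple root of $\hat f$, with local degree $\delta$ and local B\"ottcher coordinate $\phi$. An \emph{internal ray} is a path $\g:[0,1)\to\C$ such that, for each $s_0<1$, there are $k$ and $\theta$ with
\[\phi(\hat f^k(\g(s)))=s^{\delta^k}e^{2\pi i\theta}\qquad(0\le s\le s_0).\]
Thus $\g$ is a gradient line of the Green function, continued along any branch at precritical points. Every internal ray has a landing point $\g(1)$, see Section \ref{sub:newton}. Suppose that $f_n\in\NM_d$ converges to $f$, and that the root $r_n\to r$ of $f_n$ also has local degree $\delta$, which is automatic if $\delta=2$. A \emph{perturbation} of $\g$ is then a sequence of internal rays $\g_n$ of $f_n$ converging to $\g$ locally uniformly on $[0,1)$.

The basic example is the setting of \cite{GN}. There $\UUU$ is a finite forward invariant family of components of root basins, with conformal maps $\phi_U:U\to\D$ such that $\phi_{\hat f(U)}\circ\hat f=\phi_U^{d_U}$. We call $I_U(t)=\phi_U^{-1}([0,1]e^{2\pi it})$ a \emph{B\"ottcher ray}. Convergence $f_n\to f$ in the \emph{dynamically weak Carath\'eodory topology} provides points $u_n\to\phi_U^{-1}(0)$ with the same orbit relations and local degrees. Let $I_{U,n}(t)$ be the closed ray of angle $t$ from $u_n$, turning left whenever it meets a precritical point. By \cite[Section 3.1]{GN}, $I_{U,n}(t_n)$ is a perturbation of $I_U(t)$ whenever $t_n\to t$, up to a change of parameter $s\mapsto s^c$.

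\begin{theorem}\label{main}
Let $f\in\ov{\NM}_d$ and let $\g$ be an internal ray of $\hat f$.
\begin{enumerate}
\item If $\g(1)$ is not preparabolic, then every perturbation of $\g$, along every sequence $f_n\to f$, converges to $\g$ uniformly on $[0,1]$.
\item If $\g$ is a B\"ottcher ray and $\g(1)$ is preparabolic, then some perturbation of $\g$, along some sequence $f_n\to f$, does not converge uniformly.
\item Let $f_n\to f$, let $U$ be the immediate basin of a simple root $r$, and let $U_n$ be that of $r_n\to r$. Let $\psi:(\ov\D,0)\to(\ov U,r)$ and $\psi_n:(\ov\D,0)\to(\ov U_n,r_n)$ be the Riemann maps with positive derivative at $0$. If $\deg f_n|_{U_n}=\deg\hat f|_U$, then $\psi_n\to\psi$ uniformly on every compact subset of $\ov\D$ whose image under $\psi$ contains no preparabolic point.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{graphs}
Suppose $f_n\to f$ in the dynamically weak Carath\'eodory topology in $\UUU$. Let $\Theta\subset\UUU\times\R/\Z$ be a compact set such that no $I_U(t)$ with $(U,t)\in\Theta$ lands at a preparabolic point. Then $I_{U,n}(t)\to I_U(t)$ uniformly over $\Theta$. In particular $\Gamma_n=\bigcup_\Theta I_{U,n}(t)$ converges to $\Gamma=\bigcup_\Theta I_U(t)$.

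Suppose further that $\Theta$ is finite, and that each point where two of the rays land is either a prepole with no critical point in its orbit, or a point whose orbit closure contains no critical point, parabolic point or hole. Then $\Gamma_n$ is homeomorphic to $\Gamma$ for large $n$.
\end{corollary}

This contains \cite[Theorem 1.1]{GN}, which requires finitely many rational angles, landing points that are eventually repelling and not precritical, and perturbed rays that meet no precritical point. For non-degenerate maps, the stability of rays at repelling cycles is classical \cite{DH,GM}. Discontinuity at parabolic cycles is well known for polynomials, see \cite{Sc,PZ,Wa}, and our proof of (2) adapts the maximum principle argument used there by Douady and Hubbard.

Gao and Nie ask for an analogue of their theorem for colliding roots. It involves a phase, like the Lavaurs phase of parabolic implosion. An \emph{invariant path} of a Newton map $h$ is a path $\g:\R\to\C$ with $h(\g(t+1))=\g(t)$ that tends to a root as $t\to-\infty$ and to $\infty$ as $t\to+\infty$. Fixed internal rays are examples. Suppose that $0$ is a root of $\hat f$ of multiplicity $m\ge2$. Put $\lambda=1-1/m$, and let $\kappa$ be the Koenigs function on the immediate basin, so that $\kappa\circ\hat f=\lambda\kappa$ and $\kappa'(0)=1$. After small translations and passage to a subsequence, there are $\epsilon_n\to0$ in $\C^*$ and integers $N_n$ such that
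\[\epsilon_n^{-1}f_n(\epsilon_nz)\to f^*\quad\text{and}\quad\lambda^{N_n}/\epsilon_n\to\sigma\in\C^*,\]
where $\hat f^*$ is the Newton map of a polynomial of degree $m$ and $\deg\hat f^*\ge2$.

\begin{theorem}\label{collision}
Let $\g_n$ be invariant paths of $f_n$ such that $\g_n/\epsilon_n$ converges uniformly to an invariant path $\g^*$ of $\hat f^*$. Then the paths $\g_n(\cdot+N_n)$ are precompact for uniform convergence on $\R$. Every limit is an invariant path $\g$ of $\hat f$ from $0$ to $\infty$, and
\begin{equation}\label{phase}
\sigma\kappa(\g(t))=\lim_{j\to\infty}\lambda^j\g^*(t+j).
\end{equation}
If one limit avoids the critical points of $\kappa$, then the whole sequence converges.
\end{theorem}

The conclusion has the same form as the hypothesis, so the theorem can be iterated through nested collisions, starting from Theorem \ref{main}. The phase cannot be removed: for $(z^2-\epsilon_n^2)(z-1)$, the limiting rays leave $0$ along the line of direction $\lim\arg\epsilon_n$.

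We next apply perturbations of graphs to hyperbolic components. Newton maps with labelled roots $r_1,\dots,r_d$, modulo affine conjugacy, form the moduli space $M_{0,d+1}$, where $d\ge3$. A \emph{hyperbolic component} $\HHH$ is a component of its hyperbolic locus. A \emph{cluster} of a sequence in $M_{0,d+1}$ is a set $S$ of labels, with $2\le|S|\le d-1$, such that the diameter of the corresponding set of roots, divided by its distance to the other roots, tends to $0$. The strata of the Deligne--Mumford compactification $\ov M_{0,d+1}$ are indexed by the families $\mathcal S$ of sets of these sizes in which any two are nested or disjoint. A convergent sequence has its limit in the stratum indexed by its family of clusters. See \cite{Ni} for this compactification of the space of Newton maps.

The \emph{channel diagram} \cite{HSS} joins each root to $\infty$ by one arc through each access in its immediate basin. Its complement has $e+1$ \emph{faces}, where $e=\sum(\delta_i-2)$ and $\delta_i$ is the degree on the immediate basin of $r_i$. Joining each face to the roots on its boundary gives a tree, which depends only on $\HHH$. Let $[a,b]$ be the set of faces on the path from $r_a$ to $r_b$ in this tree. Call $S$ \emph{admissible} if, for all $a,b\in S$, it contains every root on the boundary of every face in $[a,b]$. Finally, let $\rho_\Phi>0$ be the diameter of the set of roots on the boundary of the face $\Phi$.

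\begin{theorem}\label{strata}
Let $\HHH\subset M_{0,d+1}$ be a hyperbolic component.
\begin{enumerate}
\item There is a constant $C$ such that, throughout $\HHH$ and for all $a\ne b$,
\[C^{-1}\max_{\Phi\in[a,b]}\rho_\Phi\le|r_a-r_b|\le C\max_{\Phi\in[a,b]}\rho_\Phi.\]
\item The map $(\rho_\Phi)_\Phi:\HHH\to\R_{>0}^{e+1}/\R_{>0}$ is proper and surjective.
\item The closure of $\HHH$ in $\ov M_{0,d+1}$ meets the stratum indexed by $\mathcal S$ if and only if every member of $\mathcal S$ is admissible.
\end{enumerate}
\end{theorem}

In the language of \cite{CD}, the strata that are met correspond to the tubings of the adjacency graph of the faces, and hence to the faces of an $e$-dimensional graph associahedron. Earlier work concerns the question of whether any boundary stratum is met. The cubic case is in \cite{RWY}. Nie and Pilgrim \cite{NP} proved that $\HHH$ is unbounded if $e>0$. For $d=4$ the converse is \cite[Theorem 1.2]{GN}, following a special case in \cite{NP}. These boundedness statements are contained in (3).

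The proof of Theorem \ref{main} looks at the first moment at which the tail of a perturbed ray becomes large. In the limit this gives a continuum whose forward images cannot expand, and the puzzle theory of \cite{WYZ} places it at a preparabolic point. For Theorem \ref{strata}, the difficulty is that the Newton graphs of $\hat f$ can break under perturbation at critical prepoles. We show that a graph of bounded level nevertheless continues to separate the hole at $\infty$ from the rest of the sphere (Proposition \ref{separation}). This uses the fixed point count of \cite{RS}, which \cite{WYZ} applied to a single map; compare the circle separation property in \cite{DLSS}. It follows that boundedly many points cut the Julia set around each cluster, and this forces clusters to be admissible.

We do not describe the limits of preparabolic rays, nor which points of a given stratum lie in the closure of $\HHH$.

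Section \ref{pre} collects background. Section \ref{sec:main} proves Theorem \ref{main}, Corollary \ref{graphs} and Theorem \ref{collision}. Section \ref{sec:hyp} proves Theorem \ref{strata}.

\section{Preliminaries}\label{pre}
When $f_n\to f$ is given, we write $g=\hat f$ and let $\Omega$ be the union of the basins of the roots of $g$. A continuum is \emph{nontrivial} if it is not a point.

\subsection{Degenerate Newton maps}
The map $P\mapsto[zP'-P:P']$ is linear and injective. So $f_{P_n}\to f$ means that $P_n\to Q$ after scaling, and then $f_n\to g$ locally uniformly outside the holes. The fixed points of $g$ are its roots, which attract, and $\infty$, which repels.

\begin{lemma}\label{neck}
There is $M_0=M_0(d)$ with the following property. Let $h\in\NM_d$ have $m\ge2$ roots in $\{|z|\le\epsilon\}$ and the others in $\{|z|\ge L\}$, and put $\lambda=1-1/m$. Then $h$ is injective on the \emph{neck} $\{M_0\epsilon\le|z|\le L/M_0\}$. As long as the orbit of $z$ stays in the neck,
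\[h^j(z)=\lambda^jz\,\bigl(1+O(|z|/L+\epsilon/|h^j(z)|)\bigr),\]
and the last factor has modulus between $1/2$ and $2$.
\end{lemma}
\begin{proof}
We have $zP'/P=m+O(\epsilon/|z|+|z|/L)$. This gives the case $j=1$, and injectivity follows from Cauchy's estimates. Along an orbit the errors are bounded by two geometric series.
\end{proof}

The next argument is used at the hole $\infty$ in \cite[Section 3.2]{GN}.

\begin{lemma}\label{trap}
Let $A$ be a closed disk and let $h\in\NM_d$ satisfy $h(\partial A)\subset A$. Then the immediate basin of a root outside $A$ is disjoint from $A$.
\end{lemma}
\begin{proof}
Let $V_0$ be a small disk about the root, and let $V_{k+1}$ be the component of $h^{-1}(V_k)$ containing the root. If $V_k$ misses $A$, then $V_{k+1}$ misses $\partial A$, and hence misses $A$. The sets $V_k$ exhaust the immediate basin.
\end{proof}

\subsection{Newton maps}\label{sub:newton}
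All Fatou components of $g$ are simply connected \cite{Sh}. Hence the invariant ones are the immediate basins of roots. Each immediate basin $U$ has locally connected boundary \cite{WYZ,DS}, so a Riemann map $\psi:(\D,0)\to(U,r)$ extends continuously to $\ov\D$. We call the Blaschke product $B=\psi^{-1}\circ g\circ\psi$ the \emph{model} of $U$.

\begin{lemma}\label{blaschke}
Let $B$ be a Blaschke product of degree at least $2$ with $B(0)=0$.
\begin{enumerate}
\item Given an equicontinuous family of paths in a compact subset of $\ov\D\setminus\{0\}$, their lifts under $B^k$ have diameters exponentially small in $k$, locally uniformly in $B$.
\item If $\zeta\in\partial\D$ is fixed with multiplier at most $\mu$, then on the radius $[0,\zeta)$ the hyperbolic distance from $z$ to $B(z)$ is bounded in terms of $\mu$.
\item If $B'(0)=0$, some fixed point on $\partial\D$ has multiplier at most $\deg B$.
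\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $|B'|>1$ on $\partial\D$. After boundedly many steps the lifts lie in a backward invariant collar of $\partial\D$ on which $B$ is expanding. (2) By the lemmas of Schwarz and Julia, $B(z)$ lies in $\{|w|\le|z|\}$ and in the $(\log\mu)$-neighborhood of the horodisk at $\zeta$ whose boundary contains $z$. This intersection has bounded hyperbolic diameter. (3) By the holomorphic index formula, the multipliers $\mu_j$ of the $\deg B-1$ fixed points on $\partial\D$ satisfy $\sum1/(\mu_j-1)=1$.
\end{proof}

Let $\mathcal E$ be an equicontinuous family of paths $[0,1]\to U$ with values in a compact subset of $U\setminus\{r\}$. Consider the paths $\beta$ in $U$ such that $g^k\circ\beta(k+\cdot)\in\mathcal E$ whenever this is defined. By (1) and the continuity of $\psi$,
\begin{equation}\label{land}
\diam\beta([k,\infty))\to0\quad\text{and}\quad\operatorname{dist}(\beta(k),\partial U)\to0\qquad(k\to\infty),
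\end{equation}
uniformly in $\beta$. Here and below, intervals are intersected with the domain of the path. In particular internal rays starting at $r$ land. Every internal ray is an iterated lift of such a ray, so it lands too.

\begin{lemma}\label{access}
If $z\in\partial U$ is periodic, then $\psi^{-1}(z)$ consists of finitely many periodic points of $B$, and $z$ is repelling or parabolic. The accesses to $\infty$ from $\Omega$ correspond exactly to the boundary fixed points of the models. If $g$ is hyperbolic, there is no other access to $\infty$ from the Fatou set.
\end{lemma}
\begin{proof}
If $g^p(z)=z$, then $g^p$ is injective near $z$. So the expanding map $B^p$ is injective on the compact set $\psi^{-1}(z)$, which is therefore finite and periodic \cite[\S18]{Mi1}. The Snail Lemma gives the assertion on $z$. The same argument applies to every periodic Fatou component of a hyperbolic map. Thus every access under consideration is preperiodic. Now $g$ acts injectively on accesses to $\infty$, preserves their cyclic order, and fixes those given by boundary fixed points of the models. So all preperiodic accesses are fixed.
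\end{proof}

\begin{lemma}\label{kernel}
Let $U_n$ be the immediate basin of a root $r_n\to r\in\C$ of $f_n$, and let $U$ be that of $r$. Suppose that $x_n\in U_n$ tends to $x\in\C\setminus\{r\}$, and that the hyperbolic distance in $U_n$ from $x_n$ to $f_n(x_n)$ is bounded. Then, along a subsequence, there is a domain $W\subset U$ containing $x$ and $g(x)$, each compact subset of which lies in $U_n$ for large $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{trap}, $U_n$ misses a fixed disk about each root of $g$ other than $r$. So $x$ is neither a hole nor a fixed point, and the Riemann maps $(\D,0)\to(U_n,x_n)$ form a normal family. A limit takes the distinct values $x$ and $g(x)$, so it is univalent. Let $W$ be its image. Since $U_n$ is invariant, $W$ misses the basins of the other roots, and hence misses the Julia set. It lies in an invariant Fatou component, which can only be $U$.
\end{proof}

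\subsection{Ends}
We use the following results of Wang, Yin and Zeng. An end is the intersection of all puzzle pieces around a point.

\begin{proposition}[{\cite[Sections 5--7]{WYZ}; see also \cite{DS}}]\label{ends}
The set $\widehat\C\setminus\Omega$ is partitioned into continua, called \emph{ends}, and $g$ maps each end onto an end. Moreover:
\begin{enumerate}
\item Each end has arbitrarily small open neighborhoods whose boundaries lie in the union of finitely many components of $\Omega$ and finitely many prepoles.
\item Each prepole is an end by itself.
\item Each nontrivial end is eventually periodic. A nontrivial periodic end is the filled Julia set of a polynomial-like restriction of an iterate of $g$, and meets the boundary of each immediate root basin in at most one point.
\end{enumerate}
\end{proposition}

In \cite{WYZ} the map is first made postcritically finite in $\Omega$ by surgery. The surgery is a conjugacy near $\widehat\C\setminus\Omega$, so it preserves these statements. If $\deg g=2$, the Julia set is a Jordan curve and the ends are its points.

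Fix an immediate basin $U$. Call an end \emph{parabolic} if it contains a preparabolic point of $\partial U$. By (3), all points of $\partial U$ in such an end are preparabolic. Let $Z$ consist of $\infty$ and the repelling periodic points of $\partial U$ with nontrivial ends. Then $g(Z)=Z$. The set $Z$ is finite, since each cycle of nontrivial ends contains a critical point.

\begin{lemma}\label{dichotomy}
\begin{enumerate}
\item Let $E$ be a nontrivial continuum that meets $\partial U$ and misses $\Omega$. Then either some $g^j(E)$ meets $Z$, or $E$ lies in a parabolic end.
\item Each open neighborhood $D_1$ of $Z$ contains a compact neighborhood $D_0$ of $Z$ such that every parabolic end meeting $D_0$ lies in $D_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $E$ contains no prepole, it lies in one end by Proposition \ref{ends}(1). Some $g^j(E)$ then contains the unique point of $\partial U$ in a nontrivial periodic end. This point is periodic, so it is repelling or parabolic by Lemma \ref{access}.

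(2) Let $N$ be a neighborhood as in Proposition \ref{ends}(1). Every end lies in $N$ or misses $N$. This proves the assertion at $\infty$. Let $K$ be the end of another point of $Z$. It is not parabolic, so it suffices to show that ends $E\ne K$ become small as they approach $K$.

Let $h:W'\to W$ be a polynomial-like restriction with filled Julia set $K$, with $W$ containing no root, and take $K\subset N\Subset W'$ as above. An end $E\subset N\setminus K$ has a first iterate $h^j(E)$ outside $N$, and this iterate lies in the compact set $Y=h(\ov N)\setminus(N\cup\Omega)$. Cut the annulus $W\setminus K$ along an arc in $U$ from $\partial W$ to $K$. The result is a simply connected domain containing $Y$, and all inverse branches of $h^j$ map it into $W\setminus K$. So $E$ has uniformly bounded hyperbolic diameter in $W\setminus K$, which proves the assertion.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{collision}}\label{sec:main}
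We first prove a convergence result for a general class of paths, and then apply it to rays and to collisions.

\subsection{Perturbation of paths}
Let $U$ be the immediate basin of a root $r$ of $g$, simple or multiple.

\begin{definition}
Let $T_n\to\infty$ be integers. A sequence of paths $\g_n:[0,T_n]\to\widehat\C$ is \emph{tame} if the maps $t\mapsto f_n^k(\g_n(k+t))$, $t\in[0,1]$, for all $n$ and $0\le k<T_n$, form an equicontinuous family with values in a compact set $C\subset U\setminus\{r\}$.
\end{definition}

\begin{proposition}\label{tame}
A tame sequence has a subsequence converging locally uniformly to a path $\g:[0,\infty)\to U$, which lands at a point $z\in\partial U$. If $z$ is not preparabolic, then along this subsequence the convergence is uniform on $[0,T_n]$.
\end{proposition}

Since $T_n$ is arbitrary, the proposition also applies to paths defined on $[0,\infty)$.

\begin{proof}
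Put $\tau\beta(t)=f_n(\beta(t+1))$ and $\RRR_n=\{\tau^j\g_n:0\le j<T_n\}$. About each root of $g$ choose a small closed disk $A$, disjoint from $C$, with $f_n(\partial A)\subset A$ for large $n$. If all members of $\RRR_n$ miss $A$ on $[0,k]$, they miss $\partial A$ on $[k,k+1]$. By induction, all members of $\RRR_n$ miss all these disks.

If $C'\subset U\setminus\{r\}$ is compact, then $f_n^{-1}(C')$ accumulates only on $g^{-1}(C')$ and the holes. The compact set $U\cap g^{-1}(C')$ is at positive distance from the rest of this union, and near it $f_n$ converges uniformly to the finite-to-one map $g$. By induction on $k$, the restrictions to $[0,k]$ of members of $\RRR_n$, for large $n$, are therefore equicontinuous and stay in a compact subset of $U\setminus\{r\}$. Their limits satisfy \eqref{land}. This proves the first assertion.

It also allows us to choose $k_n\to\infty$ so slowly that $\g_n\to\g$ uniformly on $[0,k_n]$ and, uniformly over $\beta\in\RRR_n$,
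\begin{equation}\label{slow}
\diam\beta([k_n/2,2k_n])\to0,\qquad\operatorname{dist}(\beta(k_n),\partial U)\to0.
\end{equation}
A \emph{limit tail} is a Hausdorff limit $E$, along a subsequence, of sets $\beta_n([k_n,t_n])$ with $\beta_n\in\RRR_n$. It is a continuum meeting $\partial U$. It misses $\Omega$, since otherwise some $\tau^j\beta_n$ would enter one of the disks $A$. If $E$ is nontrivial, then $t_n>2k_n$ for large $n$, and for each $j\ge1$,
\begin{equation}\label{push}
g^j(E)\subset\liminf_n\ \tau^j\beta_n([k_n,t_n-j]).
\end{equation}
Indeed, $f_n^j\to g^j$ outside a finite set, whose complement in $E$ is dense, and the interval $[k_n-j,k_n]$ is negligible by \eqref{slow}.

Let $D_1$ be a union of small disks about the points of $Z$. These points are repelling periodic points. So a nontrivial continuum meeting $Z$ has infinitely many iterates that are not contained in $\ov D_1$. Choose $D_0$ by Lemma \ref{dichotomy}(2). Call a pair $(\beta,t)$, with $\beta\in\RRR_n$, \emph{bad} if $\beta([k_n,t])$ meets both $D_0$ and $\widehat\C\setminus D_1$. By \eqref{push}, we have:
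\begin{itemize}
\item[$(*)$] If $E=\lim\beta_n([k_n,t_n])$ is nontrivial and some iterate of $E$ meets $Z$, then there is $j\ge1$ such that $(\tau^j\beta_n,t_n-j)$ is bad for large $n$.
\end{itemize}

Suppose bad pairs exist for infinitely many $n$. As $\RRR_n$ is finite, we can choose bad pairs $(\beta_n,t_n)$ with $t_n$ minimal. A resulting limit tail meets both $D_0$ and $\widehat\C\setminus D_1$. So it is nontrivial and lies in no parabolic end. Lemma \ref{dichotomy}(1) and $(*)$ now contradict minimality.

Hence there are no bad pairs for large $n$. By $(*)$ and Lemma \ref{dichotomy}(1) again, every nontrivial limit tail lies in a parabolic end. Each limit of $\g_n([k_n,T_n])$ contains $z$. If $z$ is not preparabolic, that limit must be $\{z\}$.
\end{proof}

\subsection{Perturbation of internal rays}
\begin{proof}[Proof of Theorem \ref{main}]
(1) First suppose $\g(0)=r$. Since the local degrees agree, the B\"ottcher coordinates of $f_n$ at $r_n$ can be chosen to converge on a fixed disk. Thus $\g_n(0)=r_n$ for large $n$. Use the parameter $t$ given by $s=s_0^{\delta^{-t}}$, with $s_0$ small. Then every $f_n^k\circ\g_n(k+\cdot)$ is a radial segment in the B\"ottcher coordinate, between the radii $s_0$ and $s_0^{1/\delta}$. The sequence is tame, and Proposition \ref{tame} applies.

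In general some iterate of $\g$ starts at $r$. By induction we may assume $f_n\circ\g_n\to g\circ\g$ uniformly. If $s_n\to1$ slowly, each limit of $\g_n([s_n,1])$ is a continuum containing $\g(1)$, on which $g$ is constant outside the holes. It is therefore the point $\g(1)$.

(2) By Lemma \ref{access}, some iterate $g^l(\g)$ is a periodic ray $\g'$, of period $p$, landing at a parabolic point $z_0$. Take $r=0$ and scale $Q$ so that it belongs to the affine space
\[\mathcal P=\{z+a_\delta z^\delta+\dots+a_dz^d\}.\]
The polynomials $P\in\mathcal P$ for which $f_P\notin\NM_d$, or $f_P^p$ has a multiple fixed point, lie in a proper algebraic subset $\Sigma$. Indeed, $z+z^d$ is not among them, as all critical points of its Newton map are roots. For $P$ near $Q$, let $\g_P$ be the left-turning ray from $0$ with the angle of $\g'$. As $P\to Q$, it converges to $\g'$ locally uniformly on $[0,1)$.

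Take a small closed disk $D$ about $z_0$ containing no critical point and no other fixed point of $g^p$. Take $s_0$ with $\g'([s_0,1])\subset\Int D$. Suppose that $\g_P([s_0,1])\subset D$ for all $P\in\Lambda\setminus\Sigma$, where $\Lambda$ is a small ball about $Q$. Then $z(P)=\g_P(1)$ is a fixed point of $f_P^p$, which is repelling by the Snail Lemma. The cycle of $\g_P$ meets no critical point except $0$, so $z(P)$ is holomorphic on $\Lambda\setminus\Sigma$, by the stability of such rays at repelling points \cite{DH,GM}. Being bounded, it extends holomorphically to $\Lambda$, with $z(Q)=z_0$. Its multiplier has modulus greater than $1$ on $\Lambda\setminus\Sigma$ and modulus $1$ at $Q$. This contradicts the minimum principle.

So there are $P_n\to Q$ outside $\Sigma$ for which $\g_{P_n}$ does not converge uniformly. Lift $\g_{P_n}$ by $f_{P_n}^l$ through the point near $\g(1/2)$. Since $\g((0,1))$ contains no precritical point, this gives a perturbation of $\g$. It does not converge uniformly, because the orbit of $\g([0,1])$ avoids the holes.

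(3) Compact subsets of $U$ lie in $U_n$ for large $n$. As in Lemma \ref{kernel}, the image of a limit of $\psi_n$ lies in the Fatou set. So $\psi_n\to\psi$ locally uniformly in $\D$, and the models satisfy $B_n\to B$. As the degrees agree, $B_n\to B$ uniformly near $\ov\D$. It suffices to show that $\psi_n(z_n)\to\psi(\zeta)$ whenever $z_n\in\D$ tends to $\zeta\in\partial\D$ and $\psi(\zeta)$ is not preparabolic.

Choose $c<1$ such that $|B_n(w)|>1/2$ for $|w|\ge c$. Let $k$ be the last time at which $|B_n^k(z_n)|\ge1/2$, and put $T_n=k+1$. Join the circle $\{|w|=1/2\}$ radially to $B_n^k(z_n)$, and lift this segment by $B_n^k$ to a path ending at $z_n$. Its initial point $z'$ satisfies $1/2\le|B_n^{k-1}(z')|<c$. Repeat the construction with $z'$ and $k-1$, and so on. We obtain $\beta_n:[0,T_n]\to\D$, ending at $z_n$, such that each $B_n^j\circ\beta_n(j+\cdot)$ is a radial segment in $\{1/2\le|w|\le c\}$. By Lemma \ref{blaschke}(1), every limit of $\beta_n$ lands at $\zeta$. The sequence $\psi_n\circ\beta_n$ is tame, and Proposition \ref{tame} gives $\psi_n(z_n)\to\psi(\zeta)$.
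\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
For the first part, apply Theorem \ref{main}(1) to $I_{U,n}(t_n)$ with $(U,t_n)\to(U,t)$ in $\Theta$.

For the second part, consider two distinct rays of $\Gamma$. Their perturbations can meet only near a common center, where they are distinct radii, or near a common landing point $z$. Suppose they meet at a Fatou point near $z$. Iterating this point into the B\"ottcher disk of the root shows that some $g^k$ maps the two original rays to the same ray. This is impossible, since $g^k$ is injective near $z$. It remains to show that the perturbed landing points $z_n,z_n'$ coincide.

If $g^l(z)=\infty$, both rays map to fixed rays by Lemma \ref{access}. The perturbations of fixed rays land at $\infty$, and $f_n^l$ is injective near $z$. Hence $z_n=z_n'$.

Otherwise let $Y$ be the orbit closure of $z$. We claim that $g$ is expanding on $Y$. To prove this we may discard finitely many points and assume $Y\subset\partial U$ for an immediate basin $U$. Fix a small $\epsilon>0$. Suppose arbitrarily small disks centered on $Y$ have pullbacks along $Y$ of diameter at least $\epsilon$. The first such pullbacks accumulate on a nontrivial continuum $E$, meeting $Y$, with $\diam g^j(E)\le\epsilon$ for all $j\ge1$. Then $E$ misses $\Omega$ and its iterates miss $Z$. By Lemma \ref{dichotomy}, it lies in a parabolic end, which contradicts the hypothesis on $Y$. So pullbacks of small disks along $Y$ remain small, and hence are univalent. They shrink uniformly by the theorems of Koebe and Montel, proving the claim.

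Apply the first part to the closure of the forward orbits of the two angles. It shows that the $f_n$-orbits of $z_n$ and $z_n'$ stay uniformly close to the $g$-orbit of $z$. Since $Y$ contains no hole, a fixed iterate of $f_n$ expands distances near each point of $Y$. Hence $z_n=z_n'$.
\end{proof}

\subsection{Collision of roots}
\begin{proof}[Proof of Theorem \ref{collision}]
Since $\hat f^*(w)=\lambda w+O(1)$ near $\infty$, the limit $\omega(t)$ on the right of \eqref{phase} exists and is nonzero, and $\omega(t)=\lambda\omega(t+1)$. Fix a large $T$. Then $\g_n(t)=O(\epsilon_n)$ for $t\le T$, and $\g_n([T,T+1])$ lies in the neck around the colliding roots. By uniqueness of path lifting, the following pieces of $\g_n$ are obtained from this one by the inverse branch of $f_n$ in the neck, for as long as they stay there.

By Lemma \ref{neck}, there is $t_0<0$ such that $\g_n(t+N_n)$ lies in the neck and in the immediate basin of $0$, with modulus comparable to $\lambda^{-t}$, for $T-N_n\le t\le t_0$. Cauchy's estimates for the inverse branches give equicontinuity. Hence a subsequence converges uniformly on $(-\infty,t_0]$ to a path $\g$ with $g(\g(t+1))=\g(t)$.

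Apply Lemma \ref{neck} to the identity $f_n^{N_n-j}(\g_n(t+N_n))=\g_n(t+j)$. Letting $n\to\infty$ and then $j\to\infty$ gives
\[\sigma\g(t)=\omega(t)\bigl(1+O(\lambda^{-t})\bigr)\qquad(t\to-\infty).\]
As $\kappa(\g(t))=\lim_j\lambda^{-j}\g(t-j)$, this proves \eqref{phase} for $t\le t_0$.

From time $t_0-1$ on, the paths $\g_n(\cdot+N_n)$ are tame. A limit lands at a fixed point in the Julia set, that is, at $\infty$. Proposition \ref{tame} gives uniform convergence on $\R$ along a further subsequence, and \eqref{phase} extends by invariance. The last assertion is uniqueness of path lifting for $\kappa$.
\end{proof}

\section{The boundary at infinity of hyperbolic components}\label{sec:hyp}
Section \ref{sub:known} recalls the structure of a hyperbolic component. Section \ref{sub:key} shows that boundedly many points cut the Julia set in a neck; it does not use hyperbolicity. Section \ref{sub:proof} proves Theorem \ref{strata}.

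\subsection{Channel diagrams and known results}\label{sub:known}
The \emph{star} of a root is the union of the arcs $\psi([0,\zeta))$, where $\zeta$ runs over the boundary fixed points of its model. The channel diagram consists of $\infty$ and these $d$ disjoint stars. The star of $r_i$ cuts $\C$ into $\delta_i-1$ parts, which gives the tree and the number of faces stated in the introduction. Each of these parts contains another root \cite[Section 5]{RS}. So every face has at least two roots on its boundary.

For any two maps in $\HHH$, there is an orientation preserving homeomorphism of the sphere that conjugates them on their Julia sets and respects the labelled immediate basins \cite{MSS}. Hence the tree is constant on $\HHH$.

By \cite[Theorem 9.3]{Mi2}, a hyperbolic component of fixed-point-marked rational maps with connected Julia sets is homeomorphic to a product of cells of Blaschke products. The factor for an invariant Fatou component records its model, normalized by $B(0)=0$ and $B(1)=1$. A rational map of degree $d$ with $d$ superattracting fixed points is conjugate to a Newton map \cite{He}. Therefore the $d$ models can be prescribed within $\HHH$, continuously and independently, subject only to their degrees and to $B'(0)=0$. Also, $\HHH$ contains a postcritically finite map $f_0$, whose channel diagram is invariant. Its Julia set $J_0$ is connected and locally connected.

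\begin{lemma}\label{face}
For each face $\Phi$ of $f_0$, the set $J_0\cap\Phi$ is connected.
\end{lemma}
\begin{proof}
Two points in different components of $J_0\setminus\{\infty\}$ are separated by a Jordan curve meeting $J_0$ only at $\infty$, by the plane separation theorem \cite[VI.3]{Wh}. The rest of this curve lies in one Fatou component. By Lemma \ref{access}, that component is an immediate basin, and within it the curve is homotopic to the union of two arcs of the star. So the two points lie in different faces.
\end{proof}

\subsection{Key lemmas}\label{sub:key}
Let $f_n\to f$, and let $a_1,\dots,a_q$ be the distinct roots of $g$.

\begin{lemma}\label{arcs}
After passing to a subsequence, there are closed Jordan disks $A_i$ about $a_i$, contained in its immediate basin and with $g(A_i)\subset\Int A_i$, and arcs $R_{i,n}:[0,\infty]\to\widehat\C$ from $\Int A_i$ to $\infty$, such that:
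\begin{enumerate}
\item $f_n(R_{i,n}(t+1))=R_{i,n}(t)$, and $R_{i,n}\setminus\{\infty\}$ lies in the Fatou set of $f_n$;
\item $R_{i,n}$ converges uniformly, and in $C^1$ on bounded intervals, to an arc $R_i$ that, apart from its endpoint $\infty$, is smooth and lies in the immediate basin of $a_i$;
\item $R_i$ and $R_{i,n}$ cross $\partial A_i$ exactly once, and the sets $A_i\cup R_{i,n}$ meet each other only at $\infty$.
\end{enumerate}
If $a_i$ is a multiple root, $A_i$ can be taken arbitrarily small.
\end{lemma}
\begin{proof}
We first construct $R_i$, free of critical points, so that each compact part of $R_i\setminus\{\infty\}$ has a neighborhood lying in the Fatou set of $f_n$ for large $n$. If $a_i$ is simple, take a short inward normal segment in the linearizing coordinate at a boundary fixed point of the model. Let $R_i$ be its image under $\psi$, and let $A_i=\psi(\{|z|\le c\})$ with $c$ close to $1$.

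If $a_i$ is multiple, choose a root $r_n\to a_i$. By Lemma \ref{blaschke}(2) and (3), one arc of its star consists of points moved a bounded hyperbolic distance by $f_n$. Pick $x_n$ on this arc at a small fixed distance from $a_i$, and let $W$ be given by Lemma \ref{kernel}. Project $W\setminus\kappa^{-1}(0)$ by the Koenigs function $\kappa$ to the torus $\C^*/\lambda^{\Z}$. A path from $g(x)$ to $x$ projects to a loop with primitive homology class. A connected open subset of a torus that carries a primitive class contains a smooth simple closed curve in that class. Choose such a curve avoiding the finitely many images of critical points. Lift it to a curve emanating from $a_i$, and extend this by pulling back under $g$. The resulting curve is simple and lands at $\infty$. Each of its points has the same grand orbit as a point of $W\setminus\kappa^{-1}(0)$, which gives the required neighborhoods. For $\partial A_i$ take a small closed lift of a curve in the torus that crosses the chosen one once, transversally. Let $R_i$ be a terminal part starting inside $A_i$.

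Now perturb $R_i([0,1])$ slightly so that it continues smoothly under pullback by $f_n$, and pull back indefinitely. Proposition \ref{tame} gives (2). The path lies in an invariant Fatou component of $f_n$, so it lands at $\infty$ by \eqref{land}. A self-intersection could be pushed forward until one of its two parameters lies in $[0,1]$, and this is excluded by (2). Finally, (3) follows from (2) and transversality, since arcs with different indices lie in different basins by Lemma \ref{trap}.
\end{proof}

Put $X_n=\bigcup_i(A_i\cup R_{i,n})$. The next result allows arbitrary holes and arbitrary critical prepoles.

\begin{proposition}\label{separation}
For each neighborhood $V$ of $\infty$, there are a neighborhood $V_0$ of $\infty$, an integer $k$ and a subsequence with the following property. Every connected set that meets $V_0$ and is not contained in $V$ meets $\bigcup_{j\le k}f_n^{-j}(X_n)$.
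\end{proposition}
\begin{proof}
\emph{Step 1: removing the holes.} The arcs $R_i$ project to disjoint simple closed curves in the quotient torus of $g$ at $\infty$. So there is a small smooth closed disk $D\subset V$ about $\infty$, with $D\subset\Int g(D)$, whose boundary crosses each $R_i$ once, transversally. Let $D_j$ be its $j$-th pullback under the local inverse of $g$. Choose $j_n\to\infty$ so slowly that the following hold:
\begin{itemize}
\item outside $\Int D_{j_n}\cup\bigcup\Int A_i$, the maps $f_n$ converge uniformly to $g$ and have no fixed points;
\item $f_n$ is injective on $D\setminus\Int D_{j_n}$;
\item each $R_{i,n}$ crosses $\partial D_j$ and $f_n(\partial D_j)$ exactly once, for $0\le j\le j_n$.
\end{itemize}

Replace $f_n$ on $D_{j_n}$ by a homeomorphism onto the small disk bounded by $f_n(\partial D_{j_n})$. Choose it topologically conjugate to $w\mapsto2w$, with the arcs $R_{i,n}$ corresponding to radii. For each multiple root $a_i$, take $A_i$ small and replace $f_n$ on $A_i$ by a homeomorphism onto the disk bounded by $f_n(\partial A_i)$. We obtain an orientation preserving branched covering $F=F_n$ of degree $q$ with $F(X_n)\subset X_n$. Outside $\bigcup\Int A_i$, it converges uniformly to $g$ and its only fixed point is $\infty$. Moreover $F(D\setminus X_n)$ misses $X_n$.

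For fixed $k$ and large $n$, an $F$-orbit that enters $D_{j_n}\setminus X_n$ stays in $D\setminus X_n$ for $k$ more steps. Hence
\begin{equation}\label{compare}
F^{-k}(X_n)\subset\bigcup_{j\le k}f_n^{-j}(X_n).
\end{equation}

Let $X^k$ be the component of $F^{-k}(X_n)$ containing $\infty$. These sets increase with $k$, and $X^k$ agrees with $X_n$ in $D_{k+1}$ for large $n$. Call the $q$ germs of $\widehat\C\setminus X_n$ at $\infty$ the \emph{corners}. Each is fixed by $F$. Choose one, and let $G^k$ be the component of $\widehat\C\setminus X^k$ containing it. The sets $G^k$ are decreasing open disks. We will show that $G^k\subset D$ for some $k$ and all large $n$ in a subsequence. Doing this for all corners proves the proposition with $V_0=D_{k+1}$, by \eqref{compare}.

Each $X^k$ is a finite union of arcs and disks. Below, closures and boundaries of complementary domains are taken in the sense of prime ends. In particular the corners are points of the circles $\partial G^k$.

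\emph{Step 2: counting fixed points} (compare \cite[Theorem 4.8]{RS}). Let $G'$ be the component of $F^{-1}(G^k)$ containing the chosen corner. It is $G^{k+1}$ with finitely many compact sets removed. Thus $F:\partial G^{k+1}\to\partial G^k$ is a covering. We claim that its degree is at most the number $s$ of corners of $G^{k+1}$. In fact we show that the degree $\Delta$ of $F:G'\to G^k$ equals $s$.

Identify $\ov{G^k}$ with $\ov\D$. Both $F$ and the inclusion extend to maps $F,\iota:\ov{G'}\to\ov\D$, and they agree only at the $s$ corners. Cut off each corner by a small circular crosscut $\chi$ in the coordinate $w$. The function $F-\iota$ has total winding number $0$ along the boundary of the remaining surface. The crosscut $F(\chi)$ cuts off a larger sector containing $\chi$. Deform $F|_\chi$ away from that sector, with endpoints fixed, onto the arc of $\partial\D$ that avoids the corner. This creates no zero of $F-\iota$. The deformed map sends the whole boundary to $\partial\D$, with total degree $\Delta-s$. Since $|\iota|\le1$, this degree equals the winding number of $F-\iota$. So $\Delta=s$.

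\emph{Step 3: a boundary arc without poles.} By a diagonal argument, we may assume that for each $k$ the set of corners of $G^k$ and the number of poles of $F$ in $X^k$ are independent of large $n$. Here a pole is a finite preimage of $\infty$. These data are monotone in $k$, so they are constant for $k\ge k_0$, with $k_0\ge1$. The $s$ corners lie in the same cyclic order on all circles $\partial G^k$ with $k\ge k_0$, and cut each into $s$ arcs.

Each arc of $\partial G^{k_0+1}$ maps onto the corresponding arc of $\partial G^{k_0}$ followed by some number of full turns. By Step 2, there are at most $s-1$ full turns altogether. So one arc makes none, and hence contains no pole. Let $\alpha^k\subset\partial G^k$ be the arc between the same two corners.

If $\alpha^k$ contains no pole, neither does $\alpha^{k+1}$. Indeed, a pole on $\alpha^{k+1}$ already lies in $X^k$, and near it both $X^k$ and $X^{k+1}$ agree with $F^{-1}(X_n)$. It would therefore give a point of $\partial G^k$ in the same cyclic position relative to the corners. It follows that $F:\alpha^{k+1}\to\alpha^k$ is a homeomorphism for each $k\ge k_0$ and large $n$.

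\emph{Step 4: shrinking.} Let $\ell_{i,n}$ be the loop that goes from $\infty$ along $R_{i,n}$ to $\partial A_i$, once around $\partial A_i$, and back. It converges uniformly to the corresponding loop $\ell_i$ for $g$. The path $F^{k_0}(\alpha^{k_0})$ is a concatenation of at most $T=q^{k_0+1}$ such loops. By Step 3, $\alpha^k$ is a lift of this path under $F^k$, starting at $\infty$. For fixed $k$, it subconverges as $n\to\infty$ to a lift under $g^k$, starting at $\infty$, of a concatenation of at most $T$ loops $\ell_i$.

We claim that these lifts shrink to $\infty$ as $k\to\infty$. By induction on $T$, it suffices to treat lifts of a single $\ell_i$ whose initial points tend to $\infty$. Each such lift lies in the closure of one component of $\Omega$. Let $N$ be a small neighborhood of $\infty$ as in Proposition \ref{ends}(1). All but finitely many components of $\Omega$ that meet $N$ lie in $N$. In each of the remaining components, the diameters of the lifts tend to $0$, by Lemma \ref{blaschke}(1) and local connectivity. This proves the claim.

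Thus $\alpha^k\subset\Int D$ for some $k$ and all large $n$. Pushing $\alpha^k$ slightly into $G^k$ joins its two corners within $D\setminus X_n$. Each component of $D\setminus X_n$ has only one corner, so the two coincide, and $\alpha^k$ is all of $\partial G^k$. Since $G^k$ misses $A_1$, we conclude that $G^k\subset D$.
\end{proof}

A continuum \emph{crosses} a round annulus if it meets both boundary circles.

\begin{lemma}\label{cut}
Let $S$ be a cluster of a sequence $f_n\in\NM_d$. Place one root of $S$ at $0$. Let $\epsilon_n$ be the diameter of $S$ and let $L_n$ be the distance from $0$ to the roots outside $S$. Along a subsequence, there are constants $M$ and $\nu$ with the following property. Whenever $M\epsilon_n\le t\le L_n/M^2$, some set of at most $\nu$ points meets every continuum in $J(f_n)$ that crosses $\{t\le|z|\le Mt\}$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Rescale so that $\epsilon_n=1$, and assume $f_n\to f$. Then $\deg g\ge2$, and the multiple roots of $g$ come from smaller clusters. By induction, about each multiple root $a_i$ there are small disks $A_i^-\subset A_i^+$ such that a set of boundedly many points meets every continuum in $J(f_n)$ joining $A_i^-$ to the complement of $A_i^+$. Let $Z_n$ be the union of these finite sets and $\{\infty\}$.

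Apply Lemma \ref{arcs} with $A_i\subset A_i^-$ at the multiple roots. Then apply Proposition \ref{separation} with $V=\{|z|>8M_0\}$. Take $M_1$ so large that the circle $\{|z|=M_1\}$ lies in $V_0$ and its first $k$ images stay near $\infty$. Let $E\subset J(f_n)$ be a continuum crossing $\{8M_0\le|z|\le M_1\}$. Some $f_n^j(E)$ with $j\le k$ meets $X_n$. For large $n$ it can do so only at $\infty$ or in the disk $A_i$ of a multiple root. It also contains a point near $\infty$. In either case it meets $Z_n$. So $E$ meets $\bigcup_{j\le k}f_n^{-j}(Z_n)$, a set of bounded cardinality.

Finally take $M$ large. By Lemma \ref{neck}, for each $t$ in the stated range some iterate of $f_n$ is injective on $\{t\le|z|\le Mt\}$, maps the inner circle into $\{|z|\le8M_0\}$, and maps the outer circle into $\{|z|\ge M_1\}$. Pull the finite set back by this iterate. Every crossing continuum contains a crossing subcontinuum inside the annulus, so the lemma follows.
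\end{proof}

\subsection{Proof of Theorem \ref{strata}}\label{sub:proof}
\begin{proposition}\label{necessary}
Every cluster $S$ of a sequence $f_n\in\HHH$ is admissible.
\end{proposition}
\begin{proof}
Pass to the subsequence of Lemma \ref{cut}, and rescale so that $\epsilon_n\to0$ and $L_n\to\infty$. Then $f_n(z)\to\lambda z$ locally uniformly on $\C^*$, where $\lambda=1-1/|S|$. Let $h_n$ be a homeomorphism as in Section \ref{sub:known}, conjugating $f_0$ on $J_0$ to $f_n$ on $J(f_n)$.

\smallskip
\noindent\emph{Claim. If $x_n\in J(f_n)$ stays in a compact subset of $\C^*$, then $h_n^{-1}(x_n)\to\infty$.}

Since $J(f_n)$ is connected, there is a continuum $E_n\subset J(f_n)\cap\{1/R\le|z|\le R\}$ joining $x_n$ to the boundary of this annulus. If the constant $R$ is large, the $\nu+1$ continua $E_n,\dots,f_n^\nu(E_n)$ all cross one annulus $\{t\le|z|\le Mt\}$. By Lemma \ref{cut}, two of them intersect. By injectivity in the neck, $E_n$ meets $f_n^p(E_n)$ for some $1\le p\le\nu$.

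The invariant arc $R_{1,n}$ used in Lemma \ref{cut} runs through the neck in the Fatou set, and projects to a simple closed curve in the quotient torus of the neck. So, on an annulus containing all our continua, $f_n$ is topologically conjugate to $z\mapsto\lambda z$, with this arc corresponding to the positive real axis. After taking logarithms, $f_n$ acts on the continua as a translation of the plane. By Hopf's chord theorem \cite{Ho}, a plane continuum that meets its translate by $pv$, for a positive integer $p$, also meets its translate by $v$. Hence $E_n$ meets $f_n(E_n)$.

Suppose $h_n^{-1}(x_n)\to y$ along a subsequence. Every fixed iterate of $E_n$ stays in a compact subset of $\C^*$. So $h_n^{-1}(E_n)$ eventually misses any given prepole of $f_0$. By Proposition \ref{ends}(1), these continua accumulate only on the end $K$ of $y$. They meet their images, so $f_0(K)=K$. Now $K$ is a point or the filled Julia set of a hyperbolic polynomial-like map. It is full and locally connected, hence a retract of a disk, and so it contains a fixed point of $f_0$. This can only be $\infty$. Thus $K=\{\infty\}$, proving the claim.

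\smallskip
By Lemma \ref{trap}, the closed immediate basins of the roots outside $S$ miss $\ov\D$ for large $n$. The roots of $S$ lie in $\D$. So the star of a root outside $S$ cannot separate two roots of $S$. It remains to exclude a face $\Phi$ whose boundary contains two roots $r_a,r_b$ of $S$ and a root $r_c$ outside $S$.

Suppose there is such a face. Work in the plane of $f_0$, and put $O_n=h_n^{-1}(\ov\D)$. Join $r_a$ to $r_b$ by a path in the union of $O_n$ and their two immediate basins. Since faces and stars form a tree, some subpath crosses $\Phi$ from one star to another. It contains a Julia point. Thus $O_n\cap J_0\cap\Phi\ne\emptyset$.

Let $N$ be a small connected open neighborhood of $\infty$ in $J_0$. It is path connected, $f_0$ is injective on it, $f_0(N\cap\Phi)\subset\Phi$, and every orbit in $N\setminus\{\infty\}$ leaves it. We assert that, for large $n$,
\begin{equation}\label{stay}
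f_0(N\cap O_n)\subset O_n.
\end{equation}
Suppose $x\in N\cap O_n$ and $f_0(x)\notin O_n$. Follow a path in $N$ from $x$ to $\infty$ until it first meets $\partial O_n$. That point is mapped into $\Int O_n$. So the path contains a point $y\in N\cap O_n$ with $f_0(y)\in\partial O_n$. The point $h_n(f_0(y))$ of the unit circle has an $f_n$-preimage $z$ of modulus close to $1/\lambda>1$. By the claim, $h_n^{-1}(z)\in N$. This point differs from $y$ and has the same image, contradicting injectivity. So \eqref{stay} holds.

Iterating a point of $O_n\cap J_0\cap\Phi$ until it is outside $N$, we find that $O_n$ meets the compact set $(J_0\cap\Phi)\setminus N$. By Lemma \ref{face} and local connectivity, there is a continuum $Y\subset J_0\cap\Phi$ containing this set and a boundary point of the immediate basin of $r_c$. The latter point lies outside $O_n$. So $Y$ meets $\partial O_n$ for all large $n$. As $\infty\notin Y$, this contradicts the claim.
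\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
(1) The upper bound is the triangle inequality. If the lower bound fails, then $|r_a-r_b|/\rho_\Phi\to0$ along a sequence, for some $\Phi\in[a,b]$. After passing to a subsequence, $\{c:|r_c-r_a|=O(|r_a-r_b|)\}$ is a cluster. It contains $a$ and $b$ but not all roots on $\partial\Phi$. This contradicts Proposition \ref{necessary}.

(2) If the numbers $\rho_\Phi$ are comparable, then by (1) so are all distances between roots. This is properness.

For surjectivity, let $\mathcal F_i$ be the cyclically ordered set of the $k=\delta_i-1$ faces at $r_i$. Let $\Sigma_i$ be the open simplex of positive vectors $(x_{i,\Phi})_{\Phi\in\mathcal F_i}$ with sum $1$. Given such a vector, choose $\zeta_1=1,\zeta_2,\dots,\zeta_k$ cutting $\partial\D$ into consecutive arcs of lengths $2\pi x_{i,\Phi}$. Define $B(z)=zb(z)$ by the Herglotz--Clark formula
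\[\frac{1+b(z)}{1-b(z)}=\frac1k\sum_{j=1}^k\frac{\zeta_j+z}{\zeta_j-z}.\]
Then $B$ is a Blaschke product of degree $\delta_i$ with $B(0)=B'(0)=0$. Its boundary fixed points are the $\zeta_j$, each with multiplier $k+1$. Put $\Sigma=\prod_i\Sigma_i$. By Section \ref{sub:known}, there is a continuous map $x\mapsto f_x$ from $\Sigma$ to $\HHH$ realizing these models, with the arc of length $2\pi x_{i,\Phi}$ facing $\Phi$. Define $\Pi:\Sigma\to\Sigma$ by
\[\Pi(x)_{i,\Phi}=\rho_\Phi(f_x)^{-1}\Big/\sum_{\Phi'\in\mathcal F_i}\rho_{\Phi'}(f_x)^{-1}.\]

We claim that, along any sequence in $\Sigma$,
\begin{equation}\label{facets}
x_{i,\Phi}\to0\quad\text{implies}\quad\Pi(x)_{i,\Phi}\to0.
\end{equation}
Normalize the corresponding maps $f_n$ so that $r_i=0$ and a nearest other root is $1$. We may assume $f_n\to f$. Then $0$ is a simple root of $g$, with immediate basin $U$. Let $\zeta,\zeta'$ be the endpoints of the arc facing $\Phi$. Join them by the path that runs radially inward to modulus $1-x_{i,\Phi}$, then along the short circular arc, and then radially outward. The circular part has bounded hyperbolic length. By Lemma \ref{blaschke}(2), the model moves every point of the path a bounded hyperbolic distance.

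The image of this path is a Jordan curve through $\infty$ that separates $0$ from the other roots on $\partial\Phi$. These curves cannot accumulate in $U$, since the paths approach $\partial\D$. By Lemma \ref{kernel}, they cannot accumulate at any other point of $\C$. So they shrink to $\infty$, and $\rho_\Phi\to\infty$. On the other hand, $\min_{\Phi'\in\mathcal F_i}\rho_{\Phi'}\le C$, by (1) applied to the roots $0$ and $1$. This proves \eqref{facets}.

By \eqref{facets}, the straight line homotopy from $\Pi$ to the identity is a proper map $[0,1]\times\Sigma\to\Sigma$. So $\Pi$ has degree $1$ and is onto. Given positive numbers $t_\Phi$, we can therefore arrange $\rho_\Phi/\rho_{\Phi'}=t_\Phi/t_{\Phi'}$ whenever $\Phi$ and $\Phi'$ share a root. Since the tree is connected, this then holds for all pairs of faces.

(3) Necessity is Proposition \ref{necessary}. Conversely, let all members of $\mathcal S$ be admissible. Let $n_\Phi$ be the number of members containing all roots on $\partial\Phi$, and let $n_{ab}$ be the number containing $a$ and $b$. We claim that $\min_{\Phi\in[a,b]}n_\Phi=n_{ab}$.

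Admissibility gives $n_\Phi\ge n_{ab}$ for $\Phi\in[a,b]$. Suppose the inequality is always strict. For each such face, take the largest member of $\mathcal S$ that contains its roots but not both $a$ and $b$. The members chosen for consecutive faces intersect, so they are nested, and hence equal by maximality. Their common value contains $a$ and $b$, a contradiction.

By (2), for each $t>0$ some map in $\HHH$ has $\rho_\Phi=t^{n_\Phi}$ for all $\Phi$. By (1) and the claim, $|r_a-r_b|$ is comparable to $t^{n_{ab}}$ as $t\to0$. So the family of clusters is exactly $\mathcal S$, and every accumulation point lies in the stratum indexed by $\mathcal S$.
\end{proof}

\end{document}
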